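# The exact range of the Perron–Frobenius theorem for nonnegative tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Perron–Frobenius theorem of Gautier, Tudisco and Hein for $(\sigma,p)$-eigenvectors requires $\sum_i|\sigma_i|/p_i\le1$. We replace this hypothesis by conditions that are necessary and sufficient for all exponents. For $\sigma$-symmetric tensors, which include every tensor in the singular vector problem, we determine when the theorem holds for all diagonal scalings of a tensor, and when it holds for all tensors with a given zero pattern. Without symmetry, the sum can be replaced by a diameter of the pattern. This is optimal for symmetric patterns, while for general patterns the question is coNP-hard. Finally, we find the optimal thresholds on the exponents for tensors with entries in $[1,K]$. For order $m$ the threshold is at most $1+\sqrt{2(m-1)\ln K}$. For symmetric tensors of all orders it is $(e+o(1))\ln K$ as $K\to\infty$.

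## 1. Introduction

Positive eigenvectors of nonnegative tensors describe best rank-one approximations, tensor norms and centralities of hypergraphs. A Perron–Frobenius theorem guarantees that such a vector exists, is unique and belongs to the largest eigenvalue. Gautier, Tudisco and Hein [12] unified the earlier theorems of this kind, such as [9], by means of a partition $\sigma$ of the modes and a vector of exponents $p$. Their main result, [12, Theorem 3.2], assumes that a homogeneity matrix $A$ satisfies $\rho(A)\le1$. By Xu, Bai and Li [18], this is equivalent to
$$\sum_i|\sigma_i|/p_i\le1.\tag{1.1}$$

Condition (1.1) does not involve the tensor. Outside it, sufficient conditions are known in terms of Birkhoff contraction ratios [10, 11] and, for stochastic tensors, ergodicity coefficients [8]. For hypergraphs, Nikiforov [16] gave a condition for positivity of the maximizer and left uniqueness as an open problem. In this paper we determine the exact range of exponents.

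We first illustrate the results for order three and a common exponent $p$, where (1.1) reads $p\ge3$. Consider
$$f(x,y,z)=t_1\,x_2y_1z_1+t_2\,x_1y_2z_1+t_3\,x_1y_1z_2,\qquad t_1,t_2,t_3>0.$$
Any two of these monomials differ in only two variables. We show that this number, and not the order, decides the matter: the Perron–Frobenius theorem holds for all $t_1,t_2,t_3$ if and only if $p>2$. The same is true of the edge-weighted Fano plane.

For dense tensors, the size of the entries matters instead. For example, we show that a symmetric tensor with entries in $[1,2]$ has exactly one nonnegative eigenvector for every $p\ge2$, whatever its order and dimension. The thresholds of [11, 12] for this class grow linearly with the order.

## 2. Preliminaries

Let $m\ge2$ and $0\ne T\in\mathbb R_+^{N_1\times\dots\times N_m}$. As in [12], a *shape partition* $\sigma=\{\sigma_i\}_{i=1}^d$ is a partition of $[m]$ such that the modes in $\sigma_i$ have a common dimension $n_i$. Let $s_i=\min\sigma_i$ and $p\in(1,\infty)^d$, and put
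$$c_i=|\sigma_i|/p_i,\qquad c=c_1+\dots+c_d.$$
The set of *nodes* $\mathcal I$ is the union of the *blocks* $\mathcal I_i=\{i\}\times[n_i]$. For $v\in\mathcal I_i$ we write $p_v=p_i$ and $c_v=c_i$.

A multi-index $\mathbf j=(j_1,\dots,j_m)$ has the node $\mathbf j(l)=(i,j_l)$ in position $l\in\sigma_i$. Its *heads* are $\mathbf j(s_1),\dots,\mathbf j(s_d)$, and $a_v(\mathbf j)$ is the number of positions occupied by $v$. The *pattern* of $T$ is $\mathcal E=\{\mathbf j:T_{\mathbf j}>0\}$, and $\mathcal E_v$ consists of the elements of $\mathcal E$ with head $v$. For $x=(x_1,\dots,x_d)\in\mathbb R^{\mathcal I}$ let
$$f(x)=\sum_{\mathbf j\in\mathcal E}T_{\mathbf j}x^{a(\mathbf j)},\qquad \mathcal T_v(x)=\sum_{\mathbf j\in\mathcal E_v}T_{\mathbf j}x^{a(\mathbf j)-\mathbf 1_v}.$$

**Definition 2.1** ([12]). A $(\sigma,p)$-*eigenpair* is a solution $(\lambda,x)$ of
$$\mathcal T_v(x)=\lambda|x_v|^{p_v-1}\operatorname{sign}(x_v)\quad(v\in\mathcal I),\qquad\|x_i\|_{p_i}=1\quad(i\in[d]).$$
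The spectral radius $r=r(T)$ is the supremum of $|\lambda|$ over all eigenpairs.

Every eigenpair has $\lambda=f(x)$. A tensor or pattern is $\sigma$-*symmetric* if it is invariant under permutations of the positions within each $\sigma_i$. This always holds when $d=m$. For $\sigma$-symmetric $T$, the eigenvectors are the critical points of $f$ on the product of unit spheres, and $r$ is the maximum of $f$ there.

We recall three notions from [12]. The tensor $T$ is:

- *strictly nonnegative* if no $\mathcal E_v$ is empty;
- *weakly irreducible* if the digraph joining the heads of each $\mathbf j\in\mathcal E$ to its nodes is strongly connected;
- *strongly irreducible* if, for every nonempty $Z\subset\mathcal I$ containing no whole block, some $\mathbf j\in\mathcal E$ has a head in $Z$ and no other position in $Z$.

**Definition 2.2.** $T$ has the *Perron property* if it has exactly one positive eigenvector, the eigenvalue of this vector is $r$, and no other nonnegative eigenvector has eigenvalue $r$. The *scalings* of $T$ are the tensors $T^w_{\mathbf j}=T_{\mathbf j}w^{a(\mathbf j)}$ with $w\in\mathbb R^{\mathcal I}_{++}$.

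Scaling $T$ amounts to using weighted $\ell^{p_i}$-norms. We work with the variables $q_v=x_v^{p_v}$, which range over the product $\Sigma$ of the $d$ probability simplices. Put $\alpha_v=a_v/p_v$ and $\alpha_Z=\sum_{v\in Z}\alpha_v$, and let
$$g(q)=\sum_{\mathbf j}T_{\mathbf j}q^{\alpha(\mathbf j)}=f(x),\qquad\mu_q(\mathbf j)=\frac{T_{\mathbf j}q^{\alpha(\mathbf j)}}{g(q)},\qquad\pi_v(q)=\mu_q(\mathcal E_v).$$
A positive $q$ corresponds to an eigenvector if and only if $\pi(q)=q$. If $T$ is $\sigma$-symmetric, then $\mathbb E_{\mu_q}\alpha_v=c_v\pi_v(q)$.

For $\xi\in\mathbb R^{\mathcal I}$, $y,z\ge0$ and $0<\theta<1$, set (with $0/0=0$)
$$\phi_\xi=\sum_v\alpha_v\xi_v,\qquad Q_\xi=\sum_v\alpha_v\xi_v^2,\qquad\ell_\theta(y,z)=\frac{\theta(1-\theta)(y-z)^2}{\theta y+(1-\theta)z}.$$

**Definition 2.3.** Let $\kappa=\kappa(T)$ be the least $t\ge0$ such that
$$\operatorname{Var}_{\mu_q}\phi_\xi\le t\,\mathbb E_{\mu_q}Q_\xi\qquad\text{for all }q>0\text{ and all }\xi.$$
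Let $\delta(\mathbf j,\mathbf k)=\sum_v(\alpha_v(\mathbf j)-\alpha_v(\mathbf k))_+$. The two *diameters* of $\mathcal E$ are
$$\Delta=\max_{\mathbf j,\mathbf k\in\mathcal E}\delta(\mathbf j,\mathbf k),\qquad\Lambda=\max_{\mathbf j,\mathbf k\in\mathcal E}\ \sup_{0<\theta<1}\sum_v\ell_\theta\big(\alpha_v(\mathbf j),\alpha_v(\mathbf k)\big).$$

The constant $\kappa$ is invariant under scalings. We show in Lemma 4.2 that
$$\kappa\le\Lambda\le\Delta\le c,$$
and that $\Lambda=\Delta$ when no element of $\mathcal E$ repeats a node. In particular, for $d=m$,
$$\Lambda=\Delta=\max_{\mathbf j,\mathbf k\in\mathcal E}\sum_{l:\,j_l\ne k_l}1/p_l.$$

**Definition 2.4.** The pattern $\mathcal E$ is *tight* if, for every nonempty $Z\subset\mathcal I$ such that $\alpha_Z$ vanishes somewhere on $\mathcal E$, there is $\mathbf j\in\mathcal E$ with $0<\alpha_Z(\mathbf j)<1$.

A *splitting* of $\mathcal E$ is a pair of nonempty sets $Z\subset\mathcal I$ and $\mathcal E'\subset\mathcal E$ such that, for every $\mathbf j\in\mathcal E$ with a head in $Z$ and every $\mathbf k\in\mathcal E'$:

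- $\delta(\mathbf j,\mathbf k)=1$;
- $\alpha_v(\mathbf j)>\alpha_v(\mathbf k)$ only if $v\in Z$;
- $\alpha_v(\mathbf j)<\alpha_v(\mathbf k)$ only if $v$ is a head of an element of $\mathcal E'$.

Tightness is a weighted form of Nikiforov's $k$-tightness [16], and it is easy to test. Start from the set $U$ of nodes of one element of $\mathcal E$, and repeatedly add the nodes of any $\mathbf k\in\mathcal E$ with $\alpha_{\mathcal I\setminus U}(\mathbf k)<1$. The pattern is tight exactly when every start leads to $\mathcal I$.

## 3. Main results

This section states our three theorems and compares them with earlier work. The proofs rest on Sections 4–6 and are completed in Section 7. No restriction on $p\in(1,\infty)^d$ is implied.

**Theorem 3.1.** *Let $T$ be $\sigma$-symmetric with pattern $\mathcal E$.*

*(i) All scalings of $T$ have the Perron property if and only if $\kappa\le1$ and $\mathcal E$ is tight.*

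*(ii) All $\sigma$-symmetric tensors with pattern $\mathcal E$ have the Perron property if and only if $\Lambda\le1$ and $\mathcal E$ is tight.*

*(iii) If $d=m$, then $\kappa(T)$ is the maximum of $\kappa$ over the nonzero subtensors of $T$ with at most two indices in each mode.*

*(iv) If $\kappa\le1$, then every positive eigenvector has eigenvalue $r$, and*
$$r=\inf\Big\{f(x)^{1-c}\prod_{i=1}^d\Big(\max_{v\in\mathcal I_i}\frac{\mathcal T_v(x)}{x_v^{p_i-1}}\Big)^{c_i}:\ x>0,\ \|x_i\|_{p_i}=1\ \ \forall i\Big\}.\tag{3.1}$$

*(v) Let $\kappa\le1$ and let $T$ be strictly nonnegative. Let $q^*$ maximize $g$ on $\Sigma$, let $q^0\in\Sigma$ be positive, and set $q^{k+1}=\pi(q^k)$ and $D_k=\sum_vc_vq_v^*\ln(q^*_v/q^k_v)$. Then*
$$\ln\frac r{g(q^k)}\le D_k\le\kappa^kD_0,\qquad\sum_{k\ge0}\ln\frac r{g(q^k)}\le D_0.$$
*If $\mathcal E$ is tight, then $q^k\to q^*$.*

*Proof.* See Section 7.

By Lemma 5.1, tightness follows from each of the irreducibility assumptions of [12], and also from strict nonnegativity when $\kappa<1$. Thus, for $\sigma$-symmetric tensors, (i) contains the positivity, uniqueness and maximality statements of [12, Theorem 3.2]. No weaker hypothesis that is invariant under scalings gives the same conclusion. For $c=1$, (3.1) is the usual Collatz–Wielandt formula.

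If $d=m$, the Birkhoff-type condition of [11] is invariant under scalings, so for positive tensors it implies $\kappa\le1$. Part (iii) reduces the exact condition to $2\times\dots\times2$ subtensors, just as Birkhoff's formula reduces to $2\times2$ submatrices. For positive matrices it shows that the condition of [10] is optimal for weighted norms, apart from the equality case (Remark 4.4).

If $d=1$, consider an $m$-uniform hypergraph without isolated vertices, and let $t$ be the least size of an intersection of two edges. Then $\Lambda=(m-t)/p$. So all positive edge weightings have the Perron property if and only if either $p>m-t$, or $p=m-t$ and the hypergraph is $(t+1)$-tight in the sense of [16]. This answers an edge-weighted version of Nikiforov's uniqueness problem.

Our second theorem makes no symmetry assumption on the entries.

**Theorem 3.2.** *Let $\mathcal E$ be a nonempty pattern.*

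*(i) Suppose $\Delta\le1$. Every tensor with pattern $\mathcal E$ has a positive eigenvector if and only if $\mathcal E$ has no splitting. In that case the positive eigenvector is unique. For $\Delta<1$, having no splitting is equivalent to strict nonnegativity, and the iteration $q^{k+1}=\pi(q^k)$ then converges linearly with rate $\Delta$ from every positive start.*

*(ii) Suppose $\mathcal E$ is $\sigma$-symmetric and tight. Every tensor with pattern $\mathcal E$ has exactly one positive eigenvector if and only if $\Delta\le1$.*

*(iii) For general patterns it is coNP-hard to decide whether every tensor with pattern $\mathcal E$ has exactly one positive eigenvector, already for $m=3$, $d=1$ and $p=2$.*

*Proof.* See Section 7.

Part (i) improves the existence and uniqueness statement of [12] in two ways. It replaces $c$ by $\Delta$, which is smaller whenever any two elements of $\mathcal E$ share a node. It also replaces weak irreducibility by a necessary and sufficient condition. For $d=1$ and $p=m$, exact conditions were known for patterns [1] and for individual tensors [14]. Splittings play the role of the disjoint dominions of [1].

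The three thresholds can all differ. Let $\mathcal E$ be the symmetric pattern of the form $x_1^3x_2+x_1x_2^3$. It is tight, with $\Lambda=1/p$, $\Delta=2/p$ and $c=4/p$. So uniqueness holds for all $p>1$ with symmetric entries and exactly for $p\ge2$ with arbitrary entries, whereas (1.1) asks for $p\ge4$.

Maximality cannot be added to Theorem 3.2(i); see [6] for this phenomenon. Let $d=1$, $p=2$, $T_{i1k}=B_{ik}$ and $T_{i2k}=0$, where $B=\left(\begin{smallmatrix}7&2\\2&10\end{smallmatrix}\right)$. Then $\Delta=1$, and the eigenvalue equation is $x_1Bx=\lambda x$. The nonnegative eigenvectors have eigenvalues $0$ and $11/\sqrt5$, but $(2,-1)/\sqrt5$ has eigenvalue $12/\sqrt5$.

Our last theorem concerns positive tensors. For a positive weight $\omega$ on a probability space, write $\mathbb E_\omega Y=\mathbb E[\omega Y]/\mathbb E\omega$. For $K>1$ define
$$\beta_m(K)=\max\big(\mathbb E_{\omega_1}N-\mathbb E_{\omega_2}N\big),\qquad N\sim\operatorname{Bin}(m-1,t),$$
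where the maximum is over $t\in[0,1]$ and over functions $\omega_1,\omega_2$ of $N$ with values in $[1,K]$. Let $p_{\min}=\min_ip_i$.

**Theorem 3.3.** *Let $K>1$.*

*(i) If $p_{\min}>1+\beta_m(K)$, then every tensor of order $m$ with entries in $[1,K]$ has exactly one nonnegative eigenvector. For $d=1$ this fails whenever $1<p<1+\beta_m(K)$. Moreover, $\beta_m(K)\le\sqrt{2(m-1)\ln K}$.*

*(ii) There is a number $\tau(K)$ such that, if $p_{\min}\ge\tau(K)$, then every $\sigma$-symmetric tensor with entries in $[1,K]$, of any order, has the Perron property. This fails for some tensor with $d=m$ and all exponents equal to $p$ whenever $1<p<\tau(K)$. Moreover,*
$$\tau(K)\le\min\{K,\ 4+4\ln K\},\qquad\lim_{K\to\infty}\frac{\tau(K)}{\ln K}=e.$$

*Proof.* See Section 7.

For this class, [11] gives the threshold $1+(m-1)\frac{K-1}{K+1}$, which agrees with (i) for $m=2$. Theorem 3.3 lowers the dependence on the order from $m$ to $\sqrt m$, and removes it under symmetry.

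Two questions are not settled here. We do not characterize the Perron property of a single tensor without its scalings, so Nikiforov's problem for a fixed unweighted hypergraph remains open. We also have no analogue of Theorem 3.1(i) for nonsymmetric tensors, and for an individual such tensor the conditions of [8, 11] may apply when ours do not.

## 4. Concavity and the constant $\kappa$

We first relate $\kappa$ to concavity and then compute it. The first lemma adapts the theory of fractionally log-concave polynomials [2, 3] to several exponents.

**Lemma 4.1.** *Let $t>0$. The function $\varphi_t(q)=\ln\sum_{\mathbf j}T_{\mathbf j}q^{\alpha(\mathbf j)/t}$ is concave on $\mathbb R^{\mathcal I}_{++}$ if and only if $t\ge\kappa$. Suppose that $t\ge\kappa$, that $T$ is $\sigma$-symmetric, and that $q>0$. Then every $h\ge0$ with $\sum_{v\in\mathcal I_i}\pi_v(q)h_v=1$ for all $i$ satisfies*
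$$\mathbb E_{\mu_q}h^{\alpha/t}\le1.\tag{4.1}$$

*Proof.* With $\circ$ the entrywise product and $\mu=\mu_{q^{1/t}}$, we have
$$\frac{d^2}{ds^2}\varphi_t\big(q\circ(\mathbf 1+s\xi)\big)\Big|_{s=0}=t^{-2}\big(\operatorname{Var}_\mu\phi_\xi-t\,\mathbb E_\mu Q_\xi\big).\tag{4.2}$$
This proves the first claim. As a tensor, $\mu_q$ is a multiple of a scaling of $T$. Hence $h\mapsto\ln\mathbb E_{\mu_q}h^{\alpha/t}$ is concave. It vanishes at $h=\mathbf 1$, where its gradient is $(c_v\pi_v(q)/t)_v$. It is therefore at most $\sum_vc_v\pi_v(q)(h_v-1)/t=0$. ∎

We use two elementary facts. The first is the Cauchy–Schwarz inequality: for nonnegative vectors $y,z$,
$$\theta(1-\theta)\langle y-z,\xi\rangle^2\le\sum_v\ell_\theta(y_v,z_v)\cdot\sum_v\big(\theta y_v+(1-\theta)z_v\big)\xi_v^2,\tag{4.3}$$
with equality for $\xi_v=(y_v-z_v)/(\theta y_v+(1-\theta)z_v)$.

The second is a *two-point principle*. If a nonnegative vector $y$ satisfies $\langle y,b\rangle=0$ and $\langle y,b'\rangle>0$, then so does a nonnegative vector with at most two nonzero entries. Indeed, the extreme rays of the cone $\{y\ge0:\langle y,b\rangle=0\}$ have at most two nonzero entries. Ordentlich and Polyanskiy [17] used this principle for data processing constants, and the next lemma follows their argument.

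**Lemma 4.2.** *We have $\kappa\le\Lambda\le\Delta\le c$, and $\Lambda=\Delta$ if no element of $\mathcal E$ repeats a node. If $\mathcal E$ is $\sigma$-symmetric, then $\Lambda$ is the supremum of $\kappa$ over the $\sigma$-symmetric tensors with pattern $\mathcal E$.*

*Proof.* Let $0\le t<\kappa$. Choose $\mu=\mu_q$ and $\xi$ with $\operatorname{Var}_\mu\phi_\xi>t\,\mathbb E_\mu Q_\xi$, and put $\bar\phi=\mathbb E_\mu\phi_\xi$. Then
$$\sum_{\mathbf j}\mu(\mathbf j)\big(\phi_\xi(\mathbf j)-\bar\phi\big)=0,\qquad\sum_{\mathbf j}\mu(\mathbf j)\big((\phi_\xi(\mathbf j)-\bar\phi)^2-tQ_\xi(\mathbf j)\big)>0.\tag{4.4}$$
By the two-point principle, (4.4) also holds for a law with masses $\theta,1-\theta$ at some $\mathbf j,\mathbf k\in\mathcal E$. Under this law the variance of $\phi_\xi$ is $\theta(1-\theta)\langle\alpha(\mathbf j)-\alpha(\mathbf k),\xi\rangle^2$. So (4.3) gives $t<\Lambda$.

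Next, $\ell_\theta(y,z)\le(1-\theta)(y-z)_++\theta(z-y)_+$, with equality if $yz=0$ or $y=z$. Both $\alpha(\mathbf j)$ and $\alpha(\mathbf k)$ have total mass $c$, so $\delta$ is symmetric and at most $c$. Summing over $v$ gives the claims about $\Lambda$, $\Delta$ and $c$.

Finally, fix $\mathbf j,\mathbf k,\theta$. Spread the masses $\theta$ and $1-\theta$ evenly over the rearrangements of $\mathbf j$ and $\mathbf k$ within the $\sigma_i$, and add $\varepsilon$ at every element of $\mathcal E$. Take $q=\mathbf 1$ and the extremal $\xi$ in (4.3), and let $\varepsilon\to0$. This shows that the supremum of $\kappa$ is at least $\Lambda$. ∎

**Lemma 4.3.** *Theorem 3.1(iii) holds.*

*Proof.* The laws $\mu_q$ of a subtensor are limits of those of $T$, so its constant is at most $\kappa(T)$. Conversely, let $0\le t<\kappa(T)$ and write (4.4) with $T_{\mathbf j}x^{a(\mathbf j)}$ in place of $\mu(\mathbf j)$. Since $d=m$, both sums are linear in each $x_i$. Apply the two-point principle to $x_1,\dots,x_m$ in turn. The subtensor on the resulting supports has $\kappa>t$. ∎

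**Remark 4.4.** Let $d=m=2$ and $T>0$. Consider a law on a $2\times2$ submatrix under which the two indices have correlation $\varrho$. It satisfies $\operatorname{Var}\phi_\xi\le\mathbb EQ_\xi$ for all $\xi$ exactly when $\varrho^2\le(p_1-1)(p_2-1)$. For masses $\mu_{ij}$, Cauchy–Schwarz gives
$$|\varrho|\le\frac{|\sqrt{\mu_{11}\mu_{22}}-\sqrt{\mu_{12}\mu_{21}}|}{\sqrt{\mu_{11}\mu_{22}}+\sqrt{\mu_{12}\mu_{21}}},$$
with equality for the scaling with $\mu_{11}=\mu_{22}$ and $\mu_{12}=\mu_{21}$. Hence $\kappa\le1$ if and only if $(p_1-1)(p_2-1)\ge\tanh^2(D/4)$, where $D=\max\ln\frac{T_{ij}T_{kl}}{T_{il}T_{kj}}$.

## 5. Classes of zero patterns

We treat tightness first, then patterns with $\Delta\le1$, and then patterns with $\Delta>1$.

### 5.1. Tightness

**Lemma 5.1.**

*(a) If $T$ is strongly irreducible, or if it is weakly irreducible and $c\le1$, then $\mathcal E$ is tight and has no splitting.*

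*(b) If $T$ is strictly nonnegative and $\kappa<1$, then $\mathcal E$ is tight.*

*(c) A tight $\sigma$-symmetric pattern is strictly nonnegative and has no splitting.*

*Proof.* In a splitting, no element of $\mathcal E'$ has a head in $Z$, because $\delta(\mathbf k,\mathbf k)=0$. So $Z$ contains no whole block. Also $\alpha_Z(\mathbf j)\ge1$ for every $\mathbf j\in\mathcal E$ with a head in $Z$.

(a) Let $Z\neq\emptyset$ contain no whole block. Either assumption gives $\mathbf j\in\mathcal E$ with a head $v\in Z$ and $\alpha_Z(\mathbf j)<1$. In the first case $\alpha_Z(\mathbf j)=1/p_v$, and in the second $\alpha_Z(\mathbf j)<c$. Both claims follow.

(b) Let $\kappa<t<1$, and let $Z\ne\emptyset$ be such that $\alpha_Z$ vanishes somewhere on $\mathcal E$. The function $s\mapsto\ln\sum T_{\mathbf j}s^{\alpha_Z(\mathbf j)/t}$ is finite at $0$ and strictly increasing, and it is concave by Lemma 4.1. Its right derivative at $0$ is thus positive or infinite. This forces $0<\alpha_Z(\mathbf j)\le t$ for some $\mathbf j\in\mathcal E$.

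(c) Taking $Z=\{v\}$ shows that every node occurs in $\mathcal E$, and by symmetry it occurs as a head. In a splitting, symmetry gives $\alpha_Z=0$ on $\mathcal E'$, and $\alpha_Z\ge1$ wherever $\alpha_Z>0$. This contradicts tightness. ∎

The first half of the next lemma extends Nikiforov's positivity theorem [16].

**Lemma 5.2.** *Let $T$ be $\sigma$-symmetric. If $\mathcal E$ is tight, then every maximizer of $g$ on $\Sigma$ is positive. If $\mathcal E$ is not tight, then some scaling of $T$ has no positive maximizer.*

*Proof.* Suppose $\mathcal E$ is tight and a maximizer $q$ has zero set $Z\ne\emptyset$. Since $g(q)>0$, the function $\alpha_Z$ vanishes somewhere on $\mathcal E$. So some $\mathbf j\in\mathcal E$ has $0<\gamma:=\alpha_Z(\mathbf j)<1$. Let $\bar q$ be the barycenter of $\Sigma$. For small $s>0$ and a constant $C>0$,
$$g((1-s)q+s\bar q)\ge(1-s)^cg(q)+Cs^\gamma>g(q),$$
a contradiction.

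Now let $Z$ violate tightness. Scale by $w=\varepsilon$ on $Z$ and $w=1$ elsewhere. The entries with $\alpha_Z=0$ are unchanged, so $r(T^w)\ge r_0>0$ for all $\varepsilon\in(0,1)$. Suppose $q$ is a positive maximizer, and let $v$ maximize $q$ on $Z$. Every $\mathbf j\in\mathcal E_v$ has $\alpha_Z(\mathbf j)\ge1$, and so $q^{\alpha(\mathbf j)}\le q_v$. Hence
$$r_0q_v\le r(T^w)q_v=\sum_{\mathbf j\in\mathcal E_v}T^w_{\mathbf j}q^{\alpha(\mathbf j)}\le\varepsilon q_v\sum_{\mathbf j}T_{\mathbf j},$$
which is false for small $\varepsilon$. ∎

### 5.2. Patterns of diameter at most one

For strictly nonnegative $T$ put $\Psi(u)=\ln\pi(e^u)$. The fixed points of $\Psi$ correspond to the positive eigenvectors. Write $\operatorname{osc}=\max-\min$, and let $\|\xi\|=\max_i\operatorname{osc}(\xi|_{\mathcal I_i})$ be the Hilbert seminorm. The map $\Psi$ is unchanged when a constant is added on a block, and
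$$(D\Psi(u)\xi)_v=\mathbb E_\mu[\phi_\xi\mid\mathcal E_v]-\mathbb E_\mu\phi_\xi,\qquad\mu=\mu_{e^u}.\tag{5.1}$$
On each block, the positive and negative parts of $\alpha(\mathbf k)-\alpha(\mathbf j)$ have equal mass. Therefore
$$\phi_\xi(\mathbf k)-\phi_\xi(\mathbf j)\le\delta(\mathbf j,\mathbf k)\|\xi\|\le\delta(\mathbf j,\mathbf k)\operatorname{osc}\xi.\tag{5.2}$$
So $\Psi$ is $\Delta$-Lipschitz for $\|\cdot\|$. By Banach's theorem, applied modulo block constants, $t\Psi$ has exactly one fixed point whenever $t>0$ and $t\Delta<1$.

**Lemma 5.3.** *If $\Delta\le1$ and $\mathcal E$ has no splitting, then $T$ has exactly one positive eigenvector.*

*Proof.* If $\mathcal E_v=\emptyset$, then $(\{v\},\mathcal E)$ is a splitting. So $T$ is strictly nonnegative.

We claim that no nonconstant $\xi$ has both of the following properties, where $Z=\arg\min\xi$ and $\mathcal E'=\arg\max_{\mathcal E}\phi_\xi$:

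(A) $\phi_\xi(\mathbf j)\le\max_{\mathcal E}\phi_\xi-\operatorname{osc}\xi$ for every $\mathbf j\in\mathcal E$ with a head in $Z$;

(B) every $v\in\arg\max\xi$ is a head of an element of $\mathcal E'$.

Indeed, for $\mathbf j$ as in (A) and $\mathbf k\in\mathcal E'$, equality holds throughout (5.2) and $\delta(\mathbf j,\mathbf k)=1$. Thus the positive part of $\alpha(\mathbf j)-\alpha(\mathbf k)$ is supported on $Z$, and its negative part on $\arg\max\xi$. By (B), $(Z,\mathcal E')$ is a splitting. This proves the claim.

For existence, let $u^t=t\Psi(u^t)$ and let $t\uparrow1$. If a subsequence is bounded, it has a limit point, which is a fixed point of $\Psi$. Otherwise $u^t/\|u^t\|_\infty$ has a limit point $\xi$, and
$$\xi_v=\max_{\mathcal E_v}\phi_\xi-\max_{\mathcal E}\phi_\xi\qquad\text{for all }v.$$
Then $\max\xi=0$ and $\min\xi=-1$, and (A) and (B) hold. This contradicts the claim.

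For uniqueness, let $u\ne u'$ be fixed points. Then $\xi=u'-u$ is nonconstant, because $e^u,e^{u'}\in\Sigma$. For a constant $C$ and all $v$,
$$\xi_v+C=\ln\mathbb E_{\mu_{e^u}}[e^{\phi_\xi}\mid\mathcal E_v]\in[\min\phi_\xi,\max\phi_\xi].$$
By (5.2), $\operatorname{osc}\phi_\xi\le\operatorname{osc}\xi$, so these oscillations are equal. It follows that $\phi_\xi$ is minimal on all of $\mathcal E_v$ for $v\in\arg\min\xi$, and maximal on all of $\mathcal E_v$ for $v\in\arg\max\xi$. Again (A) and (B) hold, a contradiction. ∎

**Lemma 5.4.** *If $\mathcal E$ has a splitting $(Z,\mathcal E')$, then some tensor with pattern $\mathcal E$ has no positive eigenvector.*

*Proof.* Let $T_{\mathbf j}=\varepsilon<1/|\mathcal E|$ if $\mathbf j\in\mathcal E$ has a head in $Z$, and $T_{\mathbf j}=1$ on the rest of $\mathcal E$. Suppose $q=\pi(q)>0$. Let $v$ maximize $q$ on $Z$, and pick $\mathbf j\in\mathcal E_v$ with $\mu_q(\mathbf j)\ge q_v/|\mathcal E|$. Let $v'$ minimize $q$ over the heads of $\mathcal E'$, and pick $\mathbf k\in\mathcal E'$ with head $v'$. Then $\mu_q(\mathbf k)\le q_{v'}$, and so
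$$\frac{q_v}{|\mathcal E|\,q_{v'}}\le\frac{\mu_q(\mathbf j)}{\mu_q(\mathbf k)}=\varepsilon q^{\alpha(\mathbf j)-\alpha(\mathbf k)}\le\varepsilon\frac{q_v}{q_{v'}},$$
a contradiction. ∎

### 5.3. Patterns of larger diameter

**Lemma 5.5.** *If $\mathcal E$ is $\sigma$-symmetric and tight and $\Delta>1$, then some tensor with pattern $\mathcal E$ has two positive eigenvectors.*

*Proof.* Choose $\mathbf j,\mathbf k\in\mathcal E$ with $\delta(\mathbf j,\mathbf k)=\Delta$. Let $P=\{v:\alpha_v(\mathbf j)>\alpha_v(\mathbf k)\}$ and $P'=\{v:\alpha_v(\mathbf j)<\alpha_v(\mathbf k)\}$. These two sets meet the same blocks. So for small $\eta>0$ there is a law $\mu'$ on the rearrangements of $\mathbf j$ whose head marginals $h_v=\mu'(\mathcal E_v)$ are positive at all nodes of $\mathbf j$, at least $1/(2m)$ on $P$, and at most $\eta$ on $P'$. Define $\mu''$ in the same way with $\mathbf j$ and $\mathbf k$ exchanged. Put
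$$T=\mu'+\mu''+\varepsilon\mathbf 1_{\mathcal E},\qquad\Omega=\{q\in\Sigma:\ q\ge h/2,\ \ q_v\le2\eta\text{ on }P'\}.$$

On $\Omega$ we have $q^{\alpha(\mathbf k)}/q^{\alpha(\mathbf j)}\le(8m\eta)^\Delta$, and $q^{\alpha(\mathbf j)}$ is bounded below independently of $\varepsilon$. Since $\Delta>1$, we can take first $\eta$ and then $\varepsilon$ so small that $\mu_q\ge(1-\eta/2)\mu'$ on $\Omega$. Then $(1-\eta/2)h\le\pi(q)\le h+\eta/2$. So for small $s>0$ the map $(1-s)\pi+s\bar q$ sends $\Omega$ into itself. By Brouwer's theorem it has a fixed point $q^s$, which is positive. Along a sequence $s\to0$ we have $q^s\to q\in\Omega$, with $\pi(q)=q$.

Suppose the zero set $Z$ of $q$ is nonempty. Since $\alpha_Z(\mathbf j)=0$, tightness gives $\mathbf l\in\mathcal E$ with $0<\gamma:=\alpha_Z(\mathbf l)<1$. Let $v=v(s)$ be a node of $\mathbf l$ in $Z$ with the least value $q_v^s$. Some rearrangement of $\mathbf l$ has head $v$. Hence $q^s_v\ge(1-s)\pi_v(q^s)\ge C(q^s_v)^\gamma$, with $C>0$ independent of $s$. This contradicts $q^s_v\to0$.

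So $\Omega$ contains a positive fixed point of $\pi$. The analogous set for $\mathbf k$ contains one too, and it is disjoint from $\Omega$ when $\eta<1/(8m)$. ∎

A real matrix is a *P-matrix* if all its principal minors are positive. Deciding this for an integer matrix is coNP-complete [7]. The link between singular Jacobians and multiple solutions used below is in the spirit of [15].

**Lemma 5.6.** *Theorem 3.2(iii) holds.*

*Proof.* Given an integer $n\times n$ matrix $M_0$, let $M=LM_0-I$, where $L$ is a sufficiently large integer of polynomial length. If $M_0$ is a P-matrix, its principal minors are at least $1$, and so $M$ is a P-matrix. Otherwise a principal submatrix of $M_0$ has a real eigenvalue that is at most $0$. The same submatrix of $M$ then has a negative eigenvalue, so $M$ has a negative principal minor.

For $m=3$, $d=1$ and $p=2$, the substitution $y=x/\lambda$ identifies the positive eigenvectors of a strictly nonnegative tensor with the positive solutions of $\mathcal T_v(y)=y_v$. Put $u=\ln y$. We build a pattern, starting from input nodes $1,\dots,n$.

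- For each $i$, add nodes $\bar i$ and $z_i$, and entries $(\bar i,\bar i,z_i)$ and $(z_i,i,\bar i)$. These force $u_{z_i}=\text{const}$ and $u_{\bar i}=-u_i+\text{const}$.
- A new node $v$ with the single entry $(v,v',v'')$ forces $u_v=u_{v'}+u_{v''}+\text{const}$. By repeated doubling, polynomially many such nodes produce new nodes $i^*$ with $u_{i^*}=(Mu)_i+\text{const}$, where $M$ acts on the inputs.
- Finally, add the entries $(i,i,i)$ and $(i,i,i^*)$.

The inputs determine all other variables, and the system reduces to
$$G_i(u):=\ln\big(e^{u_i+b_i}+e^{(Mu)_i+b_i'}\big)=0\qquad(i\in[n]).$$
As the tensor varies, $b$ and $b'$ range over all of $\mathbb R^n$. The Jacobian of $G$ is $\Theta+(I-\Theta)M$, where $\Theta$ is diagonal with entries in $(0,1)$. Its determinant is a convex combination of the principal minors of $M$, including the empty minor $1$.

If $M$ is a P-matrix, the inverse Jacobians are uniformly bounded. So $G$ is bijective by Hadamard's global inverse theorem, and there is exactly one solution.

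If $M$ has a negative principal minor, then $\Theta\xi+(I-\Theta)M\xi=0$ for some such $\Theta$ and some $\xi\ne0$. For each $i$, the numbers $\xi_i$ and $(M\xi)_i$ have opposite signs or both vanish. So $t_ie^{\xi_i}+(1-t_i)e^{(M\xi)_i}=1$ for some $t_i\in(0,1)$. With $e^{b_i}=t_i$ and $e^{b'_i}=1-t_i$, both $0$ and $\xi$ are solutions. ∎

## 6. Reweighted product measures

If $T$ has entries in $[1,K]$, then $\mu_q$ is a product measure reweighted by $T$. This section proves the two estimates we need for such measures. Throughout, $X_1,X_2,\dots$ are finitely many functions of distinct coordinates of a finite product probability space. We write $S=\sum X_l$ and $V=\sum X_l^2$, and all weights take values in $[1,K]$.

**Lemma 6.1.** *If there are $m-1$ variables, each with values in $[0,1]$, then*
$$\mathbb E_{\omega_1}S-\mathbb E_{\omega_2}S\le\beta_m(K)\le\sqrt{2(m-1)\ln K}.$$

*Proof.* We have $\max_\omega\mathbb E_\omega S\le a$ if and only if $\mathbb E[K(S-a)_+-(a-S)_+]\le0$. The integrand is convex in $S$. By Jensen's inequality and [13a], the expectation of a convex function does not decrease when $S$ is replaced by the binomial variable $N\sim\operatorname{Bin}(m-1,t)$ with the same mean. Hence $\max_\omega\mathbb E_\omega S\le\max_\omega\mathbb E_\omega N$. In the same way, $\min_\omega\mathbb E_\omega S\ge\min_\omega\mathbb E_\omega N$. This gives the first inequality.

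For real $s$, Jensen's inequality and Hoeffding's lemma [13b] give
$$s(\mathbb E_\omega N-\mathbb EN)\le\ln\mathbb E_\omega e^{s(N-\mathbb EN)}\le\ln K+s^2(m-1)/8.$$
So $|\mathbb E_\omega N-\mathbb EN|\le\sqrt{(m-1)\ln K/2}$, which gives the second. ∎

Define $\tau(K)$ as the least $t$ such that $\operatorname{Var}_\omega S\le t\,\mathbb E_\omega V$ for all product spaces, all families $(X_l)$ and all weights.

We use the standard symmetrization of self-normalized sums. Let primes denote an independent copy, and put $U=\sum(X_l-X'_l)^2$. Given the numbers $|X_l-X_l'|$, the signs of the differences are independent and uniform. By Hoeffding's inequality [13b], the conditional probability of $(S-S')^2>sU$ is at most $2e^{-s/2}$. Integrating,
$$\mathbb E\big((S-S')^2-sU\big)_+\le4e^{-s/2}\,\mathbb EU\qquad(s\ge0).\tag{6.1}$$

**Lemma 6.2.** $\tau(K)\le\min\{K,\,4+4\ln K\}$.

*Proof.* The first bound follows from $\mathbb E[\omega(S-\mathbb ES)^2]\le K\,\mathbb EV\le K\,\mathbb E[\omega V]$. For the second, (6.1) gives
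$$\mathbb E[\omega\omega'(S-S')^2]\le(s+4K^2e^{-s/2})\,\mathbb E[\omega\omega'U].$$
Divide by $2(\mathbb E\omega)^2$ and take $s=2\ln(2K^2)$. We obtain $\operatorname{Var}_\omega S\le(4+4\ln K)\sum_l\operatorname{Var}_\omega X_l$. ∎

The constant $e$ comes from the next inequality, in which $\operatorname{kl}(y,x)=y\ln(y/x)-y+x$.

**Lemma 6.3.** *For $0<\theta\le1/2$, $y,z\ge0$ and $x>0$,*
$$\ell_\theta(y,z)\le\operatorname{kl}(y,x)+(e-1)\operatorname{kl}(z,x).$$

*Proof.* By homogeneity and continuity we may take $y=1$. The right side is least at $x=(1+(e-1)z)/e$. Its minimum $J(z)$ satisfies
$$J(0)=1,\qquad J(1)=J'(1)=0,\qquad J''(z)=\frac{e-1}{z(1+(e-1)z)}.$$
Note that $\ell_\theta(1,z)=(1-z)^2/\big(\frac1{1-\theta}+\frac z\theta\big)$.

Let $z\ge1$. As $\theta\le1/2$, we have $\ell_\theta(1,z)\le\frac{(z-1)^2}{2(z+1)}$. This function vanishes to second order at $1$, and its second derivative is $\frac4{(z+1)^3}\le\frac1{z(z+1)}\le J''(z)$. So it is at most $J(z)$.

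Let $z\le1$. Then $\ell_\theta(1,z)\le(1-\sqrt z)^2$. The second derivative of $J(z)-(1-\sqrt z)^2$ has the sign of $2(e-1)\sqrt z-1-(e-1)z$, which increases from $-1$ to $e-2$ on $[0,1]$. The difference is thus first concave and then convex. It vanishes at $0$ and has a double zero at $1$, so it is nonnegative. ∎

**Lemma 6.4.** $\tau(K)=(e+o(1))\ln K$ *as* $K\to\infty$.

*Proof.* Let $L=\ln K$ be large.

*Lower bound.* Fix $\eta\in(0,1)$, and put $t=(1-\eta)L$ and $k=\lceil et\rceil$. Take $m$ Bernoulli variables of mean $t/m$, with $\omega=K$ on $\{S=0\}\cup\{S=k\}$ and $\omega=1$ elsewhere. As $m\to\infty$, the variable $S=V$ becomes Poisson with mean $t$.

By Stirling's formula, $\gamma=t^k/k!$ has order $k^{-1/2}$. The values $0$ and $k$ have weighted masses $K^\eta$ and $K^\eta\gamma$. The other values have total mass at most $1$ and first moment at most $t$. Hence $\mathbb E_\omega V\sim k\gamma$ and $\operatorname{Var}_\omega S\ge(1-o(1))k^2\gamma$. So $\tau(K)\ge(1-o(1))\,e(1-\eta)L$, and $\eta$ is arbitrary.

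*Upper bound.* All implied constants below are absolute. Normalize $\mathbb EV=1$ and put
$$W=V+K^{-2},\qquad\varepsilon=K^{-1}L^{-3},\qquad R^2=(1+1/L)\,e\ln(1/\varepsilon).$$

*Step 1: for some real $a$, the probability $b=\mathbb P(|S-a|>R\sqrt W)$ is $O(K^{-1}L^{-1})$.*

The event $V\le K^2$ has probability at least $1-K^{-2}$. Cover it by $O(L^2)$ bands of the form $\{A\le W<(1+1/L)A\}$. Let $a$ be the least number such that, for every band $B$, the event $B\cap\{S-R\sqrt W>a\}$ has probability at most $\varepsilon$. Such a least number exists because some band has probability greater than $\varepsilon$. By minimality, some event $B\cap\{S-R\sqrt W\ge a\}$ has probability greater than $\varepsilon$. It suffices to show that no event $B'\cap\{S+R\sqrt W<a\}$, with $B'$ a band, has probability greater than $\varepsilon$.

Suppose one does. Number these two events so that their band parameters satisfy $A_1\ge A_2$, and let $\mathbb E_1,\mathbb E_2$ be the conditional expectations. Then
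$$|\mathbb E_1S-\mathbb E_2S|\ge R(\sqrt{A_1}+\sqrt{A_2}).$$
Put $\theta=\sqrt{A_2}/(\sqrt{A_1}+\sqrt{A_2})\le1/2$, so that
$$\theta A_1+(1-\theta)A_2=\sqrt{A_1A_2}=\theta(1-\theta)(\sqrt{A_1}+\sqrt{A_2})^2.$$
For each $l$ and each value $\xi$ of $X_l$, let $y$, $z$ and $x$ be the probabilities of $X_l=\xi$ given the first event, given the second, and unconditionally. Sum over the pairs $(l,\xi)$. By (4.3) and Lemma 6.3,
$$\frac{R^2}{1+1/L}\le\sum\ell_\theta(y,z)\le\sum\operatorname{kl}(y,x)+(e-1)\sum\operatorname{kl}(z,x).$$
Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. So each sum on the right is less than $\ln(1/\varepsilon)$. This contradicts the choice of $R$.

*Step 2: the event $H=\{|S-a|>(R+2)\sqrt W\}$ satisfies $\mathbb E[V\mathbf 1_H]\le4b$.*

Fix $l$, and call a value of $X_l$ small if its square is at most $2\mathbb EX_l^2$. Small values have probability at least $1/2$, and they contribute at most $2b\,\mathbb EX_l^2$ to $\mathbb E[X_l^2\mathbf 1_H]$.

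Now replace $X_l$ alone by an independent copy, obtaining $\tilde S$ and $\tilde W$. Suppose that $H$ occurs, $X_l$ is not small and the copy is small. Then $\tilde W\le W$ and $|S-\tilde S|\le2\sqrt W$, so $|\tilde S-a|>R\sqrt{\tilde W}$. This last event has probability $b$ and is independent of $X_l$. Hence the values that are not small also contribute at most $2b\,\mathbb EX_l^2$. Summing over $l$ proves the claim.

*Step 3: conclusion.*

The events $|S-\mathbb ES|\le2$ and $V\le4$ each have probability at least $3/4$. So they meet $\{|S-a|\le R\sqrt W\}$ in a common point, and $|\mathbb ES-a|\le2+3R$. We have $U\le2(V+V')$ and $\mathbb EU\le2$. So Jensen's inequality and (6.1) give
$$\mathbb E\big((S-\mathbb ES)^2-8L(V+1)\big)_+\le\mathbb E\big((S-S')^2-4LU\big)_+\le8K^{-2}.$$
Together with Step 2, this yields $\mathbb E[(S-a)^2\mathbf 1_H]=O(Lb+K^{-2})=O(1/K)$. Since $\omega\le K$ and $\mathbb E[\omega V]\ge1$,
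$$\mathbb E[\omega(S-a)^2]\le(R+2)^2\,\mathbb E[\omega W]+O(1)\le\big((R+2)^2+O(1)\big)\mathbb E[\omega V].$$
Therefore $\tau(K)\le eL+O(\sqrt L)$. ∎

## 7. Proofs of Theorems 3.1, 3.2 and 3.3

*Proof of Theorem 3.1.* Part (iii) is Lemma 4.3. We prove the other parts in the order (iv), (i), (ii), (v).

(iv) Let $q^*$ be a maximizer and let $q\in\Sigma$ be positive. Put $H_i=\sum_{v\in\mathcal I_i}\pi_v(q)q^*_v/q_v$, which is positive because $g(q^*)>0$. Apply (4.1) with $t=1$ and $h_v=q_v^*/(H_iq_v)$ for $v\in\mathcal I_i$. This gives
$$r\le g(q)\prod_iH_i^{c_i}\le g(q)\prod_i\Big(\max_{v\in\mathcal I_i}\frac{\pi_v(q)}{q_v}\Big)^{c_i}.$$
The right side is the expression in (3.1). It equals $g(q)$ when $\pi(q)=q$, so positive eigenvectors are maximizers.

For the reverse inequality in (3.1), maximize $\ln g(q)+\varepsilon\sum_v\ln q_v$ over the positive part of $\Sigma$. The Lagrange condition is $c_i\pi_v(q)+\varepsilon=(c_i+\varepsilon n_i)q_v$ for $v\in\mathcal I_i$. Hence $\pi_v(q)/q_v\le1+\varepsilon n_i/c_i$, and we let $\varepsilon\to0$.

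(i) Both conditions are invariant under scalings, so for sufficiency we need only consider $T$. By Lemma 5.2, all maximizers are positive. Suppose there are two. By Lemma 4.1, $g=r$ on the segment between them. By analyticity, $g=r$ on the line through them up to the boundary of $\Sigma$. This produces a maximizer with a zero entry, a contradiction. Together with (iv), this gives the Perron property.

Conversely, tightness is necessary by Lemma 5.2. Suppose $\mathcal E$ is tight and $\kappa>1$. Choose $q>0$ and $\xi$ with $\operatorname{Var}_{\mu_q}\phi_\xi>\mathbb E_{\mu_q}Q_\xi$. The vector $\hat q=\pi(q)$ is positive by Lemma 5.1(c). Subtract from $\xi$ its $\hat q$-mean on each block. This leaves the variance unchanged and does not increase $\mathbb E_{\mu_q}Q_\xi=\sum_vc_v\hat q_v\xi_v^2$.

Let $w_v=(q_v/\hat q_v)^{1/p_v}$. The law of $T^w$ at $\hat q$ is $\mu_q$, so $\hat q$ gives a positive eigenvector of $T^w$. The points $\hat q\circ(\mathbf 1+s\xi)$ lie in $\Sigma$ for small $|s|$, and (4.2) shows that $\hat q$ is not a maximizer. So $T^w$ lacks the Perron property.

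(ii) The class of $\sigma$-symmetric tensors with pattern $\mathcal E$ is closed under scalings. So the claim follows from (i) and Lemma 4.2.

(v) The iteration is of Baum–Eagon type [5], and we use the telescoping argument of [4]. Let $\mu^*=\mu_{q^*}$. Since $\pi(q^*)=q^*$, we have $\mathbb E_{\mu^*}\alpha_v=c_vq^*_v$. Therefore
$$0\le\operatorname{KL}(\mu^*\,\|\,\mu_{q^k})=D_k-\ln(r/g(q^k)).$$
Apply (4.1) at $q^k$ with $t>\kappa$ and $h=q^*/q^{k+1}$. By Jensen's inequality,
$$0\ge\ln\mathbb E_{\mu_{q^k}}h^{\alpha/t}\ge D_{k+1}/t-\operatorname{KL}(\mu^*\,\|\,\mu_{q^k}).$$
Letting $t\downarrow\kappa$ gives $D_{k+1}\le\kappa\big(D_k-\ln(r/g(q^k))\big)$, which implies both estimates. In particular $g(q^k)\to r$. If $\mathcal E$ is tight, the maximizer is unique, and so $q^k\to q^*$. ∎

*Proof of Theorem 3.2.* The first two assertions of (i) are Lemmas 5.3 and 5.4. If $\Delta<1$, a splitting exists only when some $\mathcal E_v$ is empty, and the rate is the Lipschitz constant of $\Psi$. Part (ii) follows from Lemmas 5.1(c), 5.3 and 5.5. Part (iii) is Lemma 5.6. ∎

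*Proof of Theorem 3.3.* (i) Every nonnegative eigenvector of a positive tensor is positive. Let $\|\xi\|\le1$. After subtracting block constants, we may assume $0\le\xi\le1$. For $v\in\mathcal I_i$, on $\mathcal E_v$ we have
$$\phi_\xi=\frac{\xi_v}{p_i}+\frac1{p_{\min}}\sum_{l\ne s_i}X_l,\qquad X_l=\frac{p_{\min}\,\xi_{\mathbf j(l)}}{p_{\mathbf j(l)}}\in[0,1].$$
Given $\mathcal E_v$, the other $m-1$ indices follow a product law reweighted by a function with values in $[1,K]$. The product law is the same for all $v\in\mathcal I_i$. By (5.1) and Lemma 6.1, $\Psi$ is Lipschitz with constant $(1+\beta_m(K))/p_{\min}<1$. So it has exactly one fixed point.

Now let $d=1$ and $1<p<1+\beta_m(K)$. Take $t,\omega_1,\omega_2$ attaining $\beta_m(K)$; necessarily $0<t<1$. In dimension two, let
$$T_{\mathbf j}=\omega_{j_1}\big(\#\{l\ge2:j_l=1\}\big),\qquad G(s)=\ln\frac{\mathcal T_1(e^s,1)}{\mathcal T_2(e^s,1)}.$$
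Then $|G|\le\ln K$, and $G'(s)=\beta_m(K)>p-1$ at $e^s=t/(1-t)$. So $(p-1)s-G(s)$ takes every value in some open interval at least three times. Choose positive integers $k_1,k_2$ with $(p-1)\ln(k_1/k_2)$ in this interval, and repeat the index $j$ of $T$ exactly $k_j$ times in every mode.

A positive unit vector equal to $x_j$ on the copies of $j$ is an eigenvector of the new tensor exactly when $s=\ln(k_1x_1/(k_2x_2))$ satisfies
$$(p-1)s-G(s)=(p-1)\ln(k_1/k_2).$$
So there are at least three positive eigenvectors. The bound on $\beta_m(K)$ is in Lemma 6.1.

(ii) Take $X_l=\xi_{\mathbf j(l)}/p_{\mathbf j(l)}$ and $\omega=T$. Then $S=\phi_\xi$ and $V\le Q_\xi/p_{\min}$, so $\kappa\le\tau(K)/p_{\min}$. Positive tensors are strongly irreducible, and hence tight. So Theorem 3.1(i) gives the Perron property.

Conversely, let $1<p<\tau(K)$. By the definition of $\tau(K)$, some tensor $T$ with $d=m$, all exponents equal to $p$ and entries in $[1,K]$ has $\kappa>1$. After a small perturbation its entries lie in $(1,K)$. By the proof of Theorem 3.1(i), some scaling $T^w$ has a positive eigenvector $x$ that is not a maximizer.

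Choose $w'$ so close to $w$ that $T'=T^{w/w'}$ has entries in $[1,K]$, and such that the numbers $k_v=(w'_v)^{p/(p-1)}$ are rational. Multiplying $w$ and $w'$ by a common constant makes the $k_v$ integers. Repeat each node $v$ of $T'$ exactly $k_v$ times, and consider the map that gives every copy of $v$ the value $k_v^{-1/p}x_v$. It preserves norms and turns the form of $T^w$ into that of the new tensor. It also sends positive eigenvectors to positive eigenvectors. So the new tensor has entries in $[1,K]$ and a positive eigenvector that is not a maximizer.

The estimates for $\tau(K)$ are Lemmas 6.2 and 6.4. ∎

## References

[1] M. Akian, S. Gaubert and A. Hochart, *A game theory approach to the existence and uniqueness of nonlinear Perron–Frobenius eigenvectors*, arXiv:1812.09871.

[2] Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong, *Fractionally log-concave and sector-stable polynomials: counting planar matchings and more*, arXiv:2102.02708.

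[3] N. Anari, V. Jain, F. Koehler, H. T. Pham and T.-D. Vuong, *Entropic independence I*, arXiv:2106.04105.

[4] S. Arimoto, *An algorithm for computing the capacity of arbitrary discrete memoryless channels*, IEEE Trans. Inform. Theory 18 (1972).

[5] L. E. Baum and J. A. Eagon, *An inequality with applications to statistical estimation for probabilistic functions of Markov processes and to a model for ecology*, Bull. Amer. Math. Soc. 73 (1967).

[6] K. C. Chang, K. Pearson and T. Zhang, *Some variational principles for Z-eigenvalues of nonnegative tensors*, Linear Algebra Appl. 438 (2013).

[7] G. E. Coxson, *The P-matrix problem is co-NP-complete*, Math. Programming 64 (1994).

[8] D. Fasino and F. Tudisco, *Ergodicity coefficients for higher-order stochastic processes*, arXiv:1907.04841.

[9] S. Friedland, S. Gaubert and L. Han, *Perron–Frobenius theorem for nonnegative multilinear forms and extensions*, arXiv:0905.1626.

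[10] A. Gautier, M. Hein and F. Tudisco, *Computing the norm of nonnegative matrices and the log-Sobolev constant of Markov chains*, arXiv:2002.02447.

[11] A. Gautier and F. Tudisco, *The contractivity of cone-preserving multilinear mappings*, arXiv:1808.04180.

[12] A. Gautier, F. Tudisco and M. Hein, *A unifying Perron–Frobenius theorem for nonnegative tensors via multi-homogeneous maps*, SIAM J. Matrix Anal. Appl. 40 (2019), 1206–1231.

[13a] W. Hoeffding, *On the distribution of the number of successes in independent trials*, Ann. Math. Statist. 27 (1956).

[13b] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963).

[14] S. Hu and L. Qi, *A necessary and sufficient condition for existence of a positive Perron vector*, arXiv:1511.07759.

[15] S. Müller, E. Feliu, G. Regensburger, C. Conradi, A. Shiu and A. Dickenstein, *Sign conditions for injectivity of generalized polynomial maps with applications to chemical reaction networks and real algebraic geometry*, Found. Comput. Math. 16 (2016).

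[16] V. Nikiforov, *Analytic methods for uniform hypergraphs*, arXiv:1308.1654.

[17] O. Ordentlich and Y. Polyanskiy, *Strong data processing constant is achieved by binary inputs*, arXiv:2010.01987.

[18] J. Xu, X. Bai and D.-H. Li, *A variational characterization and a line search Newton–Noda method for the unifying spectral problem of nonnegative tensors*, arXiv:2512.20031.
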